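\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tpw}{\operatorname{\mathsf{tpw}}}
\newcommand{\tw}{\operatorname{\mathsf{tw}}}
\newcommand{\wcol}{\operatorname{\mathsf{wcol}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title{On Tree-Partitions and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph, tree-partition, tree-width, minor, separator, product structure}

\begin{abstract}
An \emph{apex-forest} is a graph that becomes a forest when at most one vertex is deleted. Distel et al.\ [\emph{SIAM J.\ Discrete Math.}, 2024] proved that every $n$-vertex graph excluding a fixed minor can be partitioned into bags of size $\Oh(\sqrt n)$ so that the quotient has tree-width at most $4$. They asked whether tree-width $2$ suffices, and whether the quotient can be an apex-forest for planar graphs. We answer both questions affirmatively. Every $n$-vertex $K_t$-minor-free graph has a partition into bags of size at most $t^{\Oh(1)}\sqrt n$ whose quotient is an apex-forest. Tree-width $2$ is best possible. More generally, for every $m\geq1$, one can delete at most $t^{\Oh(1)}n/m$ vertices to leave a graph with tree-partition-width at most $m$. Analogous results are proved for graphs with a bounded number of crossings per edge and for sphere packings.
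\end{abstract}

\maketitle

\section{Introduction}

Consider a partition of the vertex set of a graph\footnote{Graphs are finite, simple and undirected. A graph is \emph{$K_t$-minor-free} if $K_t$ cannot be obtained from a subgraph by contracting edges. We write $\tw(G)$ for the tree-width of $G$. For a function $\mu$ on vertices and a set $U$, we write $\mu(U)$ for $\sum_{v\in U}\mu(v)$.} $G$ into sets called \emph{bags}.
\begin{itemize}
\item Its \emph{width} is the size of a largest bag.
\item Its \emph{quotient} has one vertex for each bag, where two bags are adjacent whenever an edge of $G$ joins them.
\item It is a \emph{tree-partition} if the quotient is a forest.
\end{itemize}
The least width of a tree-partition of $G$ is its \emph{tree-partition-width} $\tpw(G)$. These notions go back to Seese \cite{Seese} and Halin \cite{Halin}. A partition with width $m$ and quotient $H$ exhibits $G$ as a subgraph of the strong product $H\boxtimes K_m$.

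Planar graphs on $n$ vertices have balanced separators of size $\Oh(\sqrt n)$ \cite{LT}, and Alon, Seymour and Thomas \cite{AST} proved the same for $K_t$-minor-free graphs. A partition with width $\Oh(\sqrt n)$ whose quotient has bounded tree-width gives such a separator, and also describes the whole graph. How simple can the quotient be?

It cannot always be a forest, since some planar graphs have tree-partition-width $\Omega(n^{2/3})$ \cite{LMST,DW}. Illingworth, Scott and Wood \cite{ISW} obtained a quotient with tree-width at most $t-2$ for $K_t$-minor-free graphs. Distel et al.\ \cite{Distel+} reduced this to $4$ using the graph minor structure theorem, and to $2$ for $K_{3,t}$-minor-free graphs, which include planar graphs. They asked whether $2$ suffices for every proper minor-closed class. They also asked whether the quotient of a planar graph can be an apex-forest.\footnote{An \emph{apex-forest} is a graph that becomes a forest when at most one vertex is deleted. It has tree-width at most $2$.} Both statements are known up to a polylogarithmic factor in the width. Indeed, planar graphs have partitions of width $\Oh(\sqrt n\log^2n)$ whose quotient is a subgraph of a fan \cite{Fans}, and Distel \cite{Distel} proved a similar result for $K_t$-minor-free graphs. We answer both questions in full.

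\begin{theorem}\label{thm:Main}
For all $t\geq4$, every $n$-vertex $K_t$-minor-free graph has a partition with width at most $t^{\Oh(1)}\sqrt n$ whose quotient is an apex-forest.
\end{theorem}

Theorem~\ref{thm:Main} follows from the next result by taking $m=\sqrt n$ and using $X$ as one further bag.

\begin{theorem}\label{thm:Deletion}
For all $t\geq4$ and $m\geq1$, every $n$-vertex $K_t$-minor-free graph $G$ has a set $X$ of vertices such that
$$|X|\leq t^{\Oh(1)}\,\frac nm\qquad\text{and}\qquad\tpw(G-X)\leq m.$$
\end{theorem}

Theorem~\ref{thm:Deletion} is proved in Sections~\ref{sec:General} and \ref{sec:Minors}, without the structure theorem. Section~\ref{sec:Lower} shows that the factor $n/m$ cannot be improved for $m\leq\frac14\sqrt n$, and identifies the minor-closed classes that need tree-width $2$.

Our starting point is the proof that graphs with maximum degree $\Delta$ satisfy $\tpw(G)\leq\Oh(\tw(G)\,\Delta)$. It is due to a referee of the paper by Ding and Oporowski \cite{DO}, and was sharpened by Wood \cite{Wood}. That proof maintains a set of vertices that must enter the next bag. Passing to its neighbourhood enlarges the set by a factor of at most $\Delta$, and separators then divide it into small sets again. Wood \cite{Wood} showed that the factor $\Delta$ is necessary. We use the same alternation of growth and division, but on a weighted set that also records the vertices due to enter later bags. This set grows by a constant factor, whatever the degrees. The difficulty is that a separator must now pay for all the vertices near it. We make this affordable by deleting a few vertices at each step, and we arrange that the numbers deleted are bounded by a telescoping sum. This last point is what avoids a logarithmic loss.

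The method is not restricted to minor-closed classes. Dvo\v{r}\'ak and Wood \cite{DW} raised the corresponding question for hereditary classes with separators of size $\Oh(n^{1-\epsilon})$. In Section~\ref{sec:Geometric} we obtain tree-width $2$ for two standard examples.

\begin{theorem}\label{thm:Crossings}
Fix a surface and an integer $k\geq1$. Every $n$-vertex graph that can be drawn on the surface with at most $k$ crossings per edge has a partition with width $\Oh(\sqrt n)$ whose quotient is an apex-forest.
\end{theorem}

\begin{theorem}\label{thm:Balls}
Fix integers $d\geq2$ and $p\geq1$. Let $G$ be the intersection graph of $n$ closed balls in $\RR^d$, where each point is interior to at most $p$ balls. Then $G$ has a partition with width $\Oh(n^{1-1/d})$ whose quotient is an apex-forest.
\end{theorem}

\section{General Upper Bound}\label{sec:General}

This section proves an upper bound from two hypotheses, which are verified later. Given a linear ordering of $V(G)$, a vertex $z$ is \emph{weakly $r$-reachable} from $u$ if $z$ is the least vertex on some $uz$-path of length at most $r$. The \emph{weak colouring number} $\wcol_r(G)$ is the least $k$ such that, in some ordering, at most $k$ vertices are weakly $r$-reachable from each vertex \cite{KY}. For a probability distribution $\mu$ on $V(G)$ and a function $f:V(G)\to\RR$, let
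$$S_\mu(f):=\sum_{u,v\in V(G)}\mu(u)\,\mu(v)\,|f(u)-f(v)|,$$
where the sum is over ordered pairs.

Fix an integer $d\geq2$. Say $f$ is \emph{smooth} if there is a function $\rho:V(G)\to[0,\infty)$ with $\sum_v\rho(v)^d\leq1$, such that $|f(u)-f(v)|\leq\max\{\rho(u),\rho(v)\}$ for every edge $uv$. For $\theta\geq2$, say $G$ is \emph{$(d,\theta)$-tame} if:
\begin{enumerate}
\item[(T1)] $\wcol_r(G)\leq\theta^r$ for every integer $r\geq1$, and
\item[(T2)] for every probability distribution $\mu$ on $V(G)$ with $\max_v\mu(v)\leq\theta^{-2}$, there is a smooth function $f$ with $S_\mu(f)\geq1/\theta$.
\end{enumerate}
Both properties are preserved by increasing $\theta$ and by deleting edges. All our upper bounds are consequences of the following lemma.

\begin{lemma}\label{lem:Main}
Let $G$ be a $(d,\theta)$-tame graph with $n$ vertices, and let $\beta:=8\theta$. For every real $m\geq1$ there is a set $X\subseteq V(G)$ such that
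$$|X|\leq2\beta^6\Big(\frac{4n}{m}\Big)^{d-1}\qquad\text{and}\qquad\tpw(G-X)\leq6\beta^{10}m.$$
\end{lemma}

For the rest of this section, fix $G$ and $\beta$ as in Lemma~\ref{lem:Main}, and let $q:=d/(d-1)$. Thus $1<q\leq2$. Theorems~\ref{thm:Main}--\ref{thm:Crossings} only use the case $d=q=2$.

For each $r\in\{1,\dots,n\}$, fix an ordering that witnesses (T1). The \emph{region} with \emph{centre} $z$ and \emph{radius} $r$ is the set of vertices from which $z$ is weakly $r$-reachable in this ordering. Such sets are familiar from neighbourhood covers \cite{GKS}. Regions with different centres or radii are regarded as different, and $r(R)$ denotes the radius of $R$. The definitions imply that:
\begin{enumerate}
\item[(R1)] each vertex is in at most $\theta^r$ regions of radius $r$,
\item[(R2)] each vertex of a region $R$ is joined to the centre by a path in $G[R]$ of length at most $r(R)$, and
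\item[(R3)] each path of length $r\geq1$ lies in a region of radius $r$ whose centre is on the path.
\end{enumerate}
For (R3), take the least vertex of the path as the centre.

A partition of a set $U$ \emph{splits} a region $R$ if $R\subseteq U$ and $R$ meets at least two parts. For a non-negative function $b$ on the regions, let
$$\|b\|:=\Big(\sum_R\beta^{r(R)}\,b(R)^q\Big)^{1/q}.$$
We need the following separator lemma for regions. For planar graphs with costs on the vertices, a bound by the $\ell_2$-norm is due to Djidjev \cite{Djidjev}.

\begin{lemma}\label{lem:Separator}
Let $\mu$ be a probability distribution on a set $U\subseteq V(G)$, let $b$ be a non-negative function on the regions, and let $k\geq1$. Then $U$ has a partition such that each part $W$ satisfies $|W|=1$ or $\mu(W)\leq1/k$, and the sum of $b(R)$ over all split regions $R$ is at most $2\theta^2k^2\|b\|$.
\end{lemma}

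\begin{proof}
Let $f$ be a smooth function, witnessed by $\rho$. Write $\osc_R(f):=\max_Rf-\min_Rf$. By (R2), $\osc_R(f)\leq2r(R)\max_R\rho$. By (R1), the sum of $(\max_R\rho)^d$ over the regions of radius $r$ is at most $\theta^r$. Since $(2r)^d\leq2^{rd}\leq4^{r(d-1)}$,
$$\sum_R\beta^{-r(R)(d-1)}\osc_R(f)^d\leq\sum_{r\geq1}(8\theta)^{-r(d-1)}(2r)^d\,\theta^r\leq\sum_{r\geq1}2^{-r}=1.$$
Since $d/q=d-1$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\sum_Rb(R)\osc_R(f)\leq\|b\|.
\end{equation}

The \emph{cost} of a set of regions is the sum of $b$ over it. First make each vertex $v$ with $\mu(v)>1/(k\theta^2)$ a part by itself. There are at most $k\theta^2$ such vertices. The indicator function of $v$ is smooth, with $\rho=f$. By \eqref{eq:Holder}, the regions that contain $v$ and some other vertex cost at most $\|b\|$. So the regions split so far cost at most $k\theta^2\|b\|$. Put the remaining vertices of $U$, if any, in one part.

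Suppose that some part $W$ has $|W|>1$ and $\mu(W)>1/k$. Then (T2) applies to $\mu$ conditioned on $W$. Let $f$ be the resulting function. For $x\in\RR$, let $A_x:=\{v\in W:f(v)\leq x\}$ and $B_x:=W-A_x$. Then
$$\int_\RR\mu(A_x)\,\mu(B_x)\,dx\geq\frac{\mu(W)^2}{2\theta}\geq\frac1{2\theta k^2}.$$
By \eqref{eq:Holder}, the cost of the regions that meet both $A_x$ and $B_x$ has integral at most $\|b\|$. Hence for some $x$ with $\mu(A_x)\mu(B_x)>0$, this cost is at most $2\theta k^2\|b\|\,\mu(A_x)\mu(B_x)$. Replace $W$ by $A_x$ and $B_x$, and repeat for as long as possible.

Each pair of vertices is separated at most once, so the products $\mu(A_x)\mu(B_x)$ that arise sum to at most $\frac12$. The total cost is therefore at most $(k\theta^2+\theta k^2)\|b\|\leq2\theta^2k^2\|b\|$.
\end{proof}

The next proof exempts a few expensive regions from the cost of each separator. Exceptional vertices play a similar role in the weighted separators of Dvo\v{r}\'ak \cite{Dvorak}.

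\begin{proof}[Proof of Lemma~\ref{lem:Main}]
Let $k:=6\beta^2$ and $c:=2\beta^6$. Then $2\theta^2k^2\leq c$. Give each region the \emph{weight} $w(R):=\beta^{-2r(R)}|R|$. By (R1),
\begin{equation}\label{eq:Total}
\sum_R\beta^{r(R)}w(R)\leq\sum_{r\geq1}\beta^{-r}\theta^rn\leq n.
\end{equation}
For $U\subseteq V(G)$ and $\lambda\in[0,\infty]$, let
$$F(U,\lambda):=\sum_{R\subseteq U}\beta^{r(R)}\min\{w(R),\lambda\}^q.$$
This is continuous and non-decreasing in $\lambda$, and $F(U,0)=0$. If $F(U,\infty)\leq m^q$ then let $\lambda(U):=\infty$. Otherwise choose $\lambda(U)\in(0,\infty)$ with $F(U,\lambda(U))=m^q$.

\smallskip
\textbf{Step 1.}~\emph{Nested partitions:} We construct partitions $\PP_0,\dots,\PP_h$ of $V(G)$, each refining the previous one, and functions $\phi_0,\dots,\phi_h:V(G)\to[0,1]$. The function $\phi_i$ is the weighted set mentioned in the introduction. Let $\PP_0:=\{V(G)\}$ and $\phi_0:=0$.

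Suppose that $\PP_i$ and $\phi_i$ are defined. If every part is a singleton then stop, with $h:=i$. Otherwise consider each $U\in\PP_i$ with $|U|>1$. Define $b(R):=\min\{w(R),\lambda(U)\}$ if $R\subseteq U$, and $b(R):=0$ otherwise. Thus $\|b\|\leq m$. Consider the following three measures on $U$:
\begin{itemize}
\item the counting measure,
\item the restriction of $\phi_i$, and
\item the measure in which each region $R\subseteq U$ contributes $\beta^{r(R)}b(R)^q$ to its centre.
\end{itemize}
Scale each to have total mass $1$, using the uniform distribution in place of a zero measure. Let $\mu$ be their average, and partition $U$ by Lemma~\ref{lem:Separator}. Call the resulting parts the \emph{children} of $U$. A child $W$ with $|W|>1$ receives at most a fraction $3/k=1/(2\beta^2)$ of each of the three measures. Since every region contains its centre, such a child satisfies
\begin{equation}\label{eq:Child}
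|W|<|U|,\qquad\phi_i(W)\leq\frac{\phi_i(U)}{2\beta^2},\qquad F(W,\lambda(U))\leq\frac{m^q}2.
\end{equation}
Call a region $R$ split by this partition of $U$ \emph{heavy} if $w(R)>\lambda(U)$, and \emph{light} otherwise. By Lemma~\ref{lem:Separator}, the regions split in $U$ satisfy
\begin{equation}\label{eq:Cost}
\sum_{R\text{ light}}w(R)\leq cm\qquad\text{and}\qquad|\{R:R\text{ heavy}\}|\leq\frac{cm}{\lambda(U)}.
\end{equation}
We say that these regions are split \emph{at time} $i+1$.

Let $\PP_{i+1}$ consist of all the children, together with the singleton parts of $\PP_i$. Define
$$\phi_{i+1}(u):=\min\Big\{1,\ \beta^2\phi_i(u)+\sum_R\beta^{-2r(R)}\Big\},$$
where the sum is over the light regions that contain $u$ and are split at time $i+1$. The process stops by \eqref{eq:Child}.

By \eqref{eq:Cost} and the definition of $w$, for every $U\in\PP_i$ with $i<h$ and every $W\subseteq U$,
\begin{equation}\label{eq:Growth}
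\phi_{i+1}(W)\leq\beta^2\phi_i(W)+cm.
\end{equation}
It follows by induction on $i$ that
\begin{equation}\label{eq:Invariant}
\phi_i(U)\leq2cm\qquad\text{for all }U\in\PP_i.
\end{equation}
Indeed, a singleton has mass at most $1$, and any other child $W$ of $U\in\PP_i$ has $\phi_{i+1}(W)\leq\frac12\phi_i(U)+cm$ by \eqref{eq:Child} and \eqref{eq:Growth}.

\smallskip
\textbf{Step 2.}~\emph{The deleted set:} Let $X$ be the set of centres of all heavy regions. Call a part $U$ of any $\PP_i$ \emph{active} if $|U|>1$ and $\lambda(U)<\infty$. Only active parts produce heavy regions. Since $F(U,\infty)$ is monotone in $U$, the parent of an active part is active.

Let $U$ be active, and write $\lambda:=\lambda(U)$. Let $\lambda':=0$ if $U=V(G)$, and otherwise let $\lambda':=\lambda(U')$, where $U'$ is the parent of $U$. By \eqref{eq:Child}, $F(U,\lambda')\leq\frac12m^q$. Since $F(U,\lambda)=m^q$, we have $\lambda'<\lambda$. Define
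$$g(U):=\sum_{R\subseteq U}\beta^{r(R)}\big(\min\{w(R),\lambda\}-\min\{w(R),\lambda'\}\big).$$
If $0\leq y\leq x\leq\lambda$ then $x^q-y^q\leq2\lambda^{q-1}(x-y)$. Thus
$$\tfrac12m^q\leq F(U,\lambda)-F(U,\lambda')\leq2\lambda^{q-1}g(U).$$
Raising this to the power $d-1$ gives $m^d\leq\lambda\,(4g(U))^{d-1}$. That is,
\begin{equation}\label{eq:Charge}
\frac m{\lambda(U)}\leq\Big(\frac{4g(U)}m\Big)^{d-1}.
\end{equation}

The active parts that contain a given region $R$, if there are any, form a chain that starts at $V(G)$, each being a child of the one before. So the contributions of $R$ to the numbers $g(U)$ telescope, and their sum is at most $\beta^{r(R)}w(R)$. By \eqref{eq:Total}, the sum of $g(U)$ over all active parts is at most $n$. Now \eqref{eq:Cost} and \eqref{eq:Charge} imply that
$$|X|\leq c\sum_{U\text{ active}}\Big(\frac{4g(U)}m\Big)^{d-1}\leq c\Big(\frac{4n}m\Big)^{d-1}.$$

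\smallskip
\textbf{Step 3.}~\emph{The tree-partition:} For distinct vertices $u$ and $v$, let $\tau(u,v)$ be the least $i$ such that $u$ and $v$ are in different parts of $\PP_i$. Give each isolated vertex of $G-X$ its own bag. For every other vertex $u$ of $G-X$, define
$$\ell(u):=\min_v\big(\tau(u,v)+\dist_{G-X}(u,v)-2\big),$$
where $v$ ranges over the other vertices in the component of $G-X$ containing $u$. Then $0\leq\ell(u)<h$. For $i<h$ and $U\in\PP_i$, let
$$B(i,U):=\{u\in U-X:\ell(u)=i\}.$$
The non-empty sets $B(i,U)$ are the remaining bags. The pairs $(i,U)$ form a tree, in which $(i,U)$ is adjacent to $(i+1,W)$ whenever $W\subseteq U$.

Consider an edge $uu'$ of $G-X$. By definition,
\begin{equation}\label{eq:Edge}
\max\{\ell(u),\ell(u')\}\leq\tau(u,u')-1.
\end{equation}
We claim that $\ell(u')\leq\ell(u)+1$. Let $v$ attain the minimum for $u$. If $\tau(u,u')\leq\tau(u,v)$ then $\ell(u')\leq\tau(u,v)-1\leq\ell(u)$ by \eqref{eq:Edge}. Otherwise $v\neq u'$ and $\tau(u',v)=\tau(u,v)$, and the claim follows by using $v$ in the definition of $\ell(u')$. By symmetry, $|\ell(u)-\ell(u')|\leq1$. By \eqref{eq:Edge}, $u$ and $u'$ are in the same part of $\PP_j$ for $j=\max\{\ell(u),\ell(u')\}$. Hence their bags are indexed by equal or adjacent nodes of the tree. So we have a tree-partition of $G-X$.

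\smallskip
\textbf{Step 4.}~\emph{The width:} Let $u\in B(i,U)$. Then $G-X$ contains a path of some length $r\geq1$ from $u$ to a vertex $v$ with $\tau(u,v)=i+2-r$. By (R3), this path lies in a region $R$ of radius $r$ whose centre is not in $X$. Since $u,v\in R$, the region $R$ is split at some time $j\leq i+2-r$. Its centre is not in $X$, so $R$ is light. Thus $\phi_j(u)\geq\beta^{-2r}$. Since $i+1-j\geq r-1$,
$$\phi_{i+1}(u)\geq\min\{1,\beta^{2(i+1-j)}\beta^{-2r}\}\geq\beta^{-2}.$$
By \eqref{eq:Growth} and \eqref{eq:Invariant},
$$|B(i,U)|\leq\beta^2\phi_{i+1}(U)\leq\beta^2(2\beta^2+1)\,cm\leq6\beta^{10}m,$$
which completes the proof.
\end{proof}

\section{Upper Bound for Excluded Minors}\label{sec:Minors}

To prove Theorem~\ref{thm:Deletion} it remains to show that $K_t$-minor-free graphs are tame. We quote two results. The first is due to van den Heuvel et al.

\begin{lemma}[\cite{vdH}]\label{lem:Wcol}
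For all $t\geq4$ and $r\geq1$, every $K_t$-minor-free graph $G$ satisfies
$$\wcol_r(G)\leq\binom{r+t-2}{t-2}(t-3)(2r+1).$$
\end{lemma}

The second is the decomposition theorem of Klein, Plotkin and Rao \cite{KPR}, in its padded form and with an improved dependence on $t$.

\begin{lemma}[\cite{FT,AGGNT}]\label{lem:Padded}
For each $t\geq4$ there is a number $\kappa\geq1$ with $\kappa=\Oh(t^2)$ such that the following holds. Let $G$ be a connected $K_t$-minor-free graph with non-negative edge lengths, and let $\delta>0$. Then there is a random partition of $V(G)$ into parts of diameter at most $\delta$, such that each vertex, with probability at least $\frac12$, is at distance at least $\delta/\kappa$ from every vertex outside its part. All distances are measured in $G$.
\end{lemma}

The proof of (T2) below follows the flow method of Biswal, Lee and Rao \cite{BLR} and the line embedding of Rabinovich \cite{Rabinovich}. We include it because we need arbitrary distributions $\mu$.

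\begin{lemma}\label{lem:Tame}
For all $t\geq4$, every $K_t$-minor-free graph $G$ is $(2,\theta)$-tame, where $\theta:=256\kappa t^2$.
\end{lemma}

\begin{proof}
Adding an edge between two components creates no $K_t$-minor, so we may assume that $G$ is connected. The bound in Lemma~\ref{lem:Wcol} is at most $t^r\cdot t\cdot3^r\leq\theta^r$. This proves (T1). Now let $\mu$ be a distribution with $\max_v\mu(v)\leq\theta^{-2}$.

For each ordered pair $(u,v)$ of vertices, choose a probability distribution on the $uv$-paths. Let $P$ be the random path obtained by sampling $u$ and $v$ independently from $\mu$, and then sampling a $uv$-path. Let $\pi(x)$ be the probability that $x\in V(P)$, and let $\sigma:=(\sum_x\pi(x)^2)^{1/2}$. By compactness, we may choose the distributions to minimise $\sigma$. Then every path that occurs with positive probability has the least $\pi$-weight among the paths with the same ends. Otherwise, moving a little probability to a lighter path would decrease $\sigma$. The expected $\pi$-weight of $P$ is $\sigma^2$.

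We claim that $\sigma\geq1/(2t^2)$. Suppose not. Let $J$ be obtained from $K_t$ by subdividing each edge twice, and orient its edges arbitrarily. Then $J$ has fewer than $2t^2$ edges. Map the vertices of $J$ to independent samples from $\mu$. Then map each edge of $J$ independently to a random path between the images of its ends. Two edges with no common end are mapped to independent copies of $P$, which intersect with probability at most $\sigma^2$. By the union bound, in some outcome every two such edges are mapped to disjoint paths.

In this outcome, for each original vertex $i$ of $K_t$, let $Z_i$ be the union of the images of the edges of $J$ incident to $i$. The subgraphs $Z_i$ are connected and pairwise disjoint. The image of the middle edge between $i$ and $j$ meets $Z_i$ and $Z_j$. It avoids every other $Z_k$ and the image of every other middle edge. So $G$ has a $K_t$-minor. This contradiction proves the claim.

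Let $\rho:=\pi/\sigma$, so that $\sum_v\rho(v)^2=1$. Give each edge $uv$ the length $\frac12(\rho(u)+\rho(v))$, and let $\dist$ be the resulting distance. Every function that is $1$-Lipschitz for $\dist$ is smooth. The length of a $uv$-path equals its $\rho$-weight minus $\frac12(\rho(u)+\rho(v))$. By the Cauchy--Schwarz inequality, $\sum_v\mu(v)\rho(v)\leq1/\theta$. Hence
$$D:=\sum_{u,v}\mu(u)\mu(v)\dist(u,v)=\sigma-\sum_v\mu(v)\rho(v)\geq\frac1{4t^2}.$$
It suffices to find a $1$-Lipschitz function $f$ with $S_\mu(f)\geq D/(64\kappa)$.

\textbf{Case 1.}~Some ball $B=\{v:\dist(x,v)\leq D/4\}$ has $\mu(B)\geq\frac12$: Let $f(v):=\dist(v,B)$. By the triangle inequality, $\sum_v\mu(v)\dist(x,v)\geq D/2$. So $\sum_v\mu(v)f(v)\geq D/4$. Since $f$ vanishes on $B$, we have $S_\mu(f)\geq D/8$.

\textbf{Case 2.}~There is no such ball: Apply Lemma~\ref{lem:Padded} with $\delta:=D/4$. Every part $W$ has $\mu(W)<\frac12$. Select each part independently with probability $\frac12$. For $v\in W$, let $f(v):=\dist(v,V(G)-W)$ if $W$ is selected, and let $f(v):=0$ otherwise. If $u$ and $v$ are in different parts then $f(u),f(v)\in[0,\dist(u,v)]$. It follows that $f$ is $1$-Lipschitz.

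Sample $u$ and $v$ independently from $\mu$. With probability at least $\frac12\cdot\frac12\cdot\frac14$, the vertex $u$ is at distance at least $\delta/\kappa$ from all other parts, $v$ is in another part, and the part of $u$ is selected while that of $v$ is not. In this event $|f(u)-f(v)|\geq D/(4\kappa)$. Hence $S_\mu(f)\geq D/(64\kappa)$ for some outcome $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Deletion}]
Take $\theta$ from Lemma~\ref{lem:Tame}, and let $\beta:=8\theta=\Oh(t^4)$. If $m<6\beta^{10}$ then let $X:=V(G)$. Otherwise apply Lemma~\ref{lem:Main} with $d=2$ and with $m/(6\beta^{10})$ in place of $m$. In both cases $\tpw(G-X)\leq m$ and $|X|\leq48\beta^{16}n/m$.
\end{proof}

\section{Upper Bounds for Geometric Graphs}\label{sec:Geometric}

By Lemma~\ref{lem:Main} with $m=n^{1-1/d}$, for fixed $d$ and $\theta$, every $n$-vertex $(d,\theta)$-tame graph has a partition with width $\Oh(n^{1-1/d})$ whose quotient is an apex-forest. So Theorems~\ref{thm:Crossings} and \ref{thm:Balls} only require a proof of tameness. The first proof treats a drawing as a shallow minor with overlapping branch sets, as in \cite{HW}.

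\begin{proof}[Proof of Theorem~\ref{thm:Crossings}]
Let $G$ be the given graph. As usual, no three edges cross at one point. Let $G_0$ be obtained by placing a new vertex at each crossing, and discarding loops and repeated edges. Then $G_0$ embeds in the surface, so it excludes a fixed complete minor. By Lemma~\ref{lem:Tame}, $G_0$ is $(2,\theta_0)$-tame for some constant $\theta_0$.

Assign each edge of $G$ to one of its ends. For $v\in V(G)$, let $Z_v$ consist of $v$ and the crossings on the edges assigned to $v$. Each vertex of $G_0$ is in at most two of these sets. Each vertex of $Z_v$ is within distance $k$ of $v$ in $G_0[Z_v]$. For each edge $uv$ of $G$, there is a $uv$-path of length at most $k+1$ in $G_0[Z_u\cup Z_v]$.

Fix $r$, and take an ordering of $V(G_0)$ that witnesses (T1) for $(2k+1)r$. Order the vertices $v$ of $G$ by $\min Z_v$, breaking ties arbitrarily. If $z$ is weakly $r$-reachable from $u$ in $G$, then $\min Z_z$ is weakly $((k+1)r+k)$-reachable from $u$ in $G_0$. Thus $\wcol_r(G)\leq2\theta_0^{(2k+1)r}$.

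Now let $\mu$ be a distribution on $V(G)$ with $\max_v\mu(v)\leq\theta_0^{-2}$. Apply (T2) in $G_0$ to obtain $f_0$, witnessed by $\rho_0$. For $v\in V(G)$, let
$$f(v):=\frac{f_0(v)}{2(k+1)}\qquad\text{and}\qquad\rho(v):=\tfrac12\max_{Z_v}\rho_0.$$
Then $\rho$ witnesses that $f$ is smooth in $G$, and $S_\mu(f)\geq1/(2(k+1)\theta_0)$. Hence $G$ is $(2,\theta)$-tame for some constant $\theta$.
\end{proof}

The next proof uses the conformal method of Miller et al.\ \cite{MTTV} and Spielman and Teng \cite{ST}.

\begin{proof}[Proof of Theorem~\ref{thm:Balls}]
Order the balls by non-increasing radius. Consider a ball $u$ of radius $a$. Suppose that $z$ precedes $u$, and is joined to $u$ by a path of length at most $r$ whose internal vertices come after $u$. Then $z$ contains a ball of radius $a$ that lies within distance $(2r+1)a$ of the centre of $u$. Comparing volumes, there are at most $p(2r+1)^d\leq(3^dp)^r$ such $z$. A path that witnesses weak $r$-reachability breaks into paths of this kind at its successive minima. There are $2^r$ possible sequences of lengths for these subpaths. Hence $\wcol_r(G)\leq(2\cdot3^dp)^r$.

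Now let $\mu$ be a distribution with $\max_v\mu(v)<\frac12$. Stereographic projection turns the balls into caps on the unit sphere in $\RR^{d+1}$. Choose distinct points $x_v$, one in each cap. After a M\"obius transformation of the sphere, we may assume\footnote{This is a standard normalisation; see \cite{Springborn}. The function $y\mapsto\sum_v\mu(v)\log\big(|y-x_v|^2/(1-|y|^2)\big)$ on the open unit ball tends to infinity at the boundary, since each $\mu(v)<\frac12$. It changes by a constant when a M\"obius transformation of the ball is applied to $y$ and to all $x_v$. Move a minimiser to the origin, where the gradient is $-2\sum_v\mu(v)x_v$.} that $\sum_v\mu(v)x_v=0$. Let $\delta_v$ be the Euclidean diameter of the cap of $v$. Each point is interior to at most $p$ caps. Comparing volumes, $\sum_v\delta_v^d\leq L^d$ for some constant $L=L(d,p)$.

For $u$ and $v$ sampled independently from $\mu$, the mean of $|x_u-x_v|^2$ is $2$. Since $|x_u-x_v|\leq2$, the mean of $|x_u-x_v|$ is at least $1$. So in some coordinate the mean absolute difference is at least $1/(d+1)$. Let $f(v)$ be this coordinate of $x_v$ divided by $2L$. Every edge $uv$ satisfies $|x_u-x_v|\leq\delta_u+\delta_v$. Thus $f$ is smooth, with $\rho(v):=\delta_v/L$, and $S_\mu(f)\geq1/(2L(d+1))$. Hence $G$ is $(d,\theta)$-tame for some $\theta=\theta(d,p)$.
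\end{proof}

\section{Lower Bounds}\label{sec:Lower}

We finish by comparing our results with known lower bounds. Let $m$ be a positive integer, and let $G$ be a disjoint union of $4m\times4m$ grids, with $n$ vertices in total. Each grid has tree-width $4m$. Suppose that $\tpw(G-X)\leq m$. Then $\tw(G-X)\leq2m-1$ by an inequality of Seese \cite{Seese}. So $X$ contains more than $2m$ vertices of each grid, and $|X|>n/(8m)$. Hence Theorem~\ref{thm:Deletion} is optimal for $m\leq\frac14\sqrt n$ and $t\geq5$, up to the dependence on $t$. Similarly, a partition with width $m$ and quotient $H$ gives $\tw(G)<(\tw(H)+1)m$. So a single grid shows that the factor $\sqrt n$ in Theorem~\ref{thm:Main} is needed.

Finally, we determine when tree-width $2$ is needed in the quotient.

\begin{theorem}
Let $\mathcal G$ be a proper minor-closed class. Let $k$ be the least integer such that the $n$-vertex graphs in $\mathcal G$ have partitions with width $\Oh(\sqrt n)$ whose quotients have tree-width at most $k$. Then $k=2$ if $\mathcal G$ contains every planar graph, and $k\leq1$ otherwise.
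\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Main}, $k\leq2$. Linial et al.\ \cite{LMST} constructed $n$-vertex planar graphs in which every $2$-colouring has a monochromatic component with $\Omega(n^{2/3})$ vertices. Properly $2$-colouring the quotient of a tree-partition puts each monochromatic component inside one bag. So these graphs have tree-partition-width $\Omega(n^{2/3})$, and $k=2$ if $\mathcal G$ contains them.

If $\mathcal G$ omits a planar graph, then its members have tree-width at most some constant $s$ \cite{RS}. Dvo\v{r}\'ak and Wood \cite{DW} proved that every $n$-vertex graph with tree-width at most $s$ has a partition with width at most $\sqrt{(s+1)n}$ whose quotient is a forest of stars. Thus $k\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGNT} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.}, 48, 2019.

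\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3, 1990.

\bibitem{BLR} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM}, 57, 2010.

\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory}, 20, 1995.

\bibitem{Distel} M.~Distel. Proper minor-closed classes in blowups of fans. arXiv:2409.13248.

\bibitem{Distel+} M.~Distel, V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, M.~T. Seweryn, and D.~R. Wood. Product structure extension of the Alon--Seymour--Thomas theorem. \emph{SIAM J. Discrete Math.}, 38, 2024.

\bibitem{Fans} M.~Distel, V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood. Planar graphs in blowups of fans. arXiv:2407.05936.

\bibitem{Djidjev} H.~N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. \emph{Algorithmica}, 28, 2000.

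\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. On weighted sublinear separators. \emph{J. Graph Theory}, 100, 2022.

\bibitem{DW} Z.~Dvo\v{r}\'ak and D.~R. Wood. Product structure of graph classes with strongly sublinear separators. arXiv:2208.10074.

\bibitem{FT} J.~Fakcharoenphol and K.~Talwar. An improved decomposition theorem for graphs excluding a fixed minor. In \emph{Proc. RANDOM-APPROX}, 2003.

\bibitem{GKS} M.~Grohe, S.~Kreutzer, and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM}, 64, 2017.

\bibitem{Halin} R.~Halin. Tree-partitions of infinite graphs. \emph{Discrete Math.}, 97, 1991.

\bibitem{vdH} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 66, 2017.

\bibitem{HW} R.~Hickingbotham and D.~R. Wood. Shallow minors, graph products, and beyond-planar graphs. \emph{SIAM J. Discrete Math.}, 38, 2024.

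\bibitem{ISW} F.~Illingworth, A.~Scott, and D.~R. Wood. Product structure of graphs with an excluded minor. \emph{Trans. Amer. Math. Soc. Ser. B}, 11, 2024.

\bibitem{KY} H.~A. Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order}, 20, 2003.

\bibitem{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993.

\bibitem{LMST} N.~Linial, J.~Matou\v{s}ek, O.~Sheffet, and G.~Tardos. Graph colouring with no large monochromatic components. \emph{Combin. Probab. Comput.}, 17, 2008.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36, 1979.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM}, 44, 1997.

\bibitem{Rabinovich} Y.~Rabinovich. On average distortion of embedding metrics into the line. \emph{Discrete Comput. Geom.}, 39, 2008.

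\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41, 1986.

\bibitem{Seese} D.~Seese. Tree-partite graphs and the complexity of algorithms. In \emph{Fundamentals of Computation Theory}, LNCS 199, 1985.

\bibitem{ST} D.~A. Spielman and S.-H. Teng. Spectral partitioning works: planar graphs and finite element meshes. \emph{Linear Algebra Appl.}, 421, 2007.

\bibitem{Springborn} B.~A. Springborn. A unique representation of polyhedral types. Centering via M\"obius transformations. \emph{Math. Z.}, 249, 2005.

\bibitem{Wood} D.~R. Wood. On tree-partition-width. \emph{European J. Combin.}, 30, 2009. arXiv:math/0602507.

\end{thebibliography}

\end{document}
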